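\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}
\newtheorem*{thmB}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
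\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\textbf{On automorphisms of decorated $G$-bundles\\ and torsion primes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fernandez Herrero proved that if a stack of decorated $G$-bundles has an adequate moduli space, then restriction of automorphisms to a fiber has finite kernel, and is a closed immersion in characteristic $0$. We give sharp forms of this theorem in every characteristic $p$. The kernels that occur are exactly the finite unipotent group schemes. If the moduli space is good, then the automorphism group acts faithfully and in the same way on all fibers. For the usual decorations, such as Higgs fields, connections and parabolic structures, restriction is a closed immersion whenever $p$ is not a torsion prime of $G$. This range is optimal for every connected reductive group: at each torsion prime we construct semistable $G$-bundles on curves for which the kernel is arbitrarily large at every point. We give applications to quotient presentations and to meromorphic Higgs bundles.
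\end{abstract}

\section{Introduction}

Let $G$ be an algebraic group over an algebraically closed field $k$ of characteristic $p\geq 0$. A decorated $G$-bundle on a proper scheme $X$ is a $G$-bundle with extra structure, for instance a Higgs field or a flag in one of its fibers. An automorphism of a semistable object of this kind should be determined by its value at one point of $X$. When this holds scheme-theoretically, a framing at that point rigidifies the moduli problem and presents it as a quotient by $G$.

To make the question precise, consider a stack $\cM$ with an adequate moduli space and a representable morphism $\varphi\colon\cM\to\Bun_G(X)$. A point $m\in\cM(k)$ with underlying bundle $E$ and a point $x\in X(k)$ give a homomorphism of group schemes
\[ \res_x\colon \Aut(m)\longrightarrow \Aut(E|_x)\cong G, \]
with kernel $K_x$. For $G$ reductive and $X$ reduced, connected and projective, Fernandez Herrero \cite[Thm.~3.1]{FH} showed that $K_x$ is finite and that its geometric points are unipotent. Thus $K_x=1$ if $p=0$. For semistable bundles on a curve he also noted that $\Lie K_x=0$ when $p$ exceeds the height of the adjoint representation \cite[Ex.~4.2]{FH}. The corresponding vanishing for Higgs bundles, again under a low height hypothesis, appears in the proof of \cite[Thm.~4.49]{FHZ}. For $E_8$ the height condition reads $p\geq 59$. As far as we know, these are the best results available.

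Our main theorem removes the restriction to characteristic $0$ in two ways. Its last part concerns \emph{saturated} points (Definition \ref{defn: saturated}). These include $G$-bundles with any combination of Higgs fields, connections and parabolic structures, as well as holomorphic chains and coherent systems.

\begin{thmA}[= Theorem \ref{thm: main}]
Let $X$ be connected and proper, let $G$ be smooth and affine, and let $\cM$, $m$, $x$ be as above.
\begin{enumerate}[(1)]
\item $K_x$ is a finite unipotent group scheme.
\item If the moduli space is good, then $E$ is, \'etale locally on $X$, $\Aut(m)$-equivariantly isomorphic to $X\times E|_x$. Hence $\res_x$ is a closed immersion whose conjugacy class does not depend on $x$.
\item If $X$ is reduced, $G$ is connected reductive, $p>0$ is not a torsion prime of $G$, and $m$ is saturated, then $\res_x$ is a closed immersion.
\end{enumerate}
\end{thmA}

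Every finite unipotent group scheme occurs in (1), by Example \ref{ex: all}. Part (2) strengthens \cite[Thm.~3.1]{FH} already in characteristic $0$, where it always applies. The range of characteristics in (3) is optimal for every $G$, even without decorations.

\begin{thmB}[= Theorem \ref{thm: sharp}]
Let $G$ be connected reductive and $p>0$. Then $\res_x$ is a closed immersion for all semistable $G$-bundles on all smooth projective curves if and only if $p$ is not a torsion prime of $G$. The same holds for semistable Hitchin pairs.
\end{thmB}

For $E_8$ the exact condition is therefore $p\geq7$, for $G_2$ it is $p\geq3$, and for $\Sp_{2n}$ there is none. At a torsion prime the failure is severe. There are semistable bundles with $\dim\Lie K_x$ as large as we please at \emph{every} point $x$, and others with an automorphism of order $p$ that is the identity to arbitrarily high order at a point.

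The finiteness in (1) is proved by the degeneration argument of \cite{FH}. Part (2) rests on the slice theorem of Alper, Hall and Rydh \cite{AHR1,AHR2}. Part (3) adapts the saturation method of Serre, Deligne and Balaji--Deligne--Parameswaran (see \cite[\S2]{BDP}) to small $p$, and our treatment of Hitchin pairs uses the instability argument of Ramanan and Ramanathan \cite{RR}. The counterexamples start from finite commutative subgroup schemes analogous to the commuting triples of \cite{BFM}, and from torsors built in the manner of Godeaux and Serre. A precursor is Heinloth's \emph{unstable} $G_2$-bundle in characteristic $2$ with an extra $\alpha_2$ of automorphisms \cite{Hei}.

In the last section we extend the two applications of \cite{FH}, on global quotients and on meromorphic Higgs bundles, to positive characteristic.

\section{Some notation and setup}

Throughout, $k$ is algebraically closed. The statements about kernels follow over any field by base change. We fix a connected proper $k$-scheme $X$ and a smooth affine group $G$ with Lie algebra $\fg$. For a $G$-bundle $E$ and a $G$-scheme $Y$, we write $E(Y)$ for the associated bundle. With $G$ acting on itself by conjugation, $\Aut(E)$ is the affine group scheme of sections of $E(G)$, and its Lie algebra is $H^0(X,E(\fg))$. Kernels, stabilizers and centralizers are scheme-theoretic. Parabolic subgroups are smooth.

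Let $\cM$ be a quasiseparated algebraic stack of finite type over $k$, with a representable morphism $\varphi\colon\cM\to\Bun_G(X)$. Each $\Aut(m)$ is a closed subgroup scheme of $\Aut(\varphi(m))$, and $\cM$ has affine stabilizers and separated diagonal. We need the following facts.
\begin{enumerate}[(A)]
\item If $\cM$ has an adequate moduli space and $m$ is a closed point, then $\Aut(m)^0_{\mathrm{red}}$ is reductive \cite[Prop.~9.3.4, Thms.~9.4.1 and 9.7.5]{Alp}.
\item If $\cM$ has a good moduli space $M$, then the fiber of $\cM\to M$ over a $k$-point is $[\Spec B/H]$, where $H$ is linearly reductive, $B$ is of finite type, $B^H=k$, and $H$ fixes a $k$-point of $\Spec B$. Indeed, $\cM\to M$ has affine diagonal \cite[Thm.~6.1]{AHR2}, so \cite[Thm.~4.12]{AHR1} applies.
\item If a linearly reductive group scheme acts on a smooth separated $S$-scheme, then the fixed locus is smooth over $S$ \cite[Prop.~A.8.10]{CGP}.
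\end{enumerate}

For the rest of this section, $G$ is connected reductive and $p>0$. Let $\Phi$ be the root system and $X_*$ the cocharacter lattice of a maximal torus. The prime $p$ is a \emph{torsion prime} of $G$ if $X_*/\ZZ\Psi^\vee$ has $p$-torsion for some subsystem $\Psi$ with $\Psi=\Phi\cap\ZZ\Psi$. By \cite[\S\S1--2]{St}, the torsion primes are the prime divisors of $|\pi_1(G_{\mathrm{der}})|$ together with the following primes attached to the simple factors:
\[ 2 \text{ for } B_{n\geq3},\ D_{n\geq4},\ G_2;\qquad 2,3\text{ for }F_4,\ E_6,\ E_7;\qquad 2,3,5\text{ for }E_8. \]
So if $p$ is not a torsion prime, the simply connected cover of $G_{\mathrm{der}}$ is \'etale. Moreover, for each simple factor of this cover, either $p$ is very good, or the factor is $\SL_n$ or $\Sp_{2n}$, or it is $G_2$ and $p=3$.

\begin{defn}\label{defn: saturated}
An \emph{exponential} for $G$ is a $G$-equivariant isomorphism $\epsilon\colon\cN\to\cU$ with $\epsilon(0)=1$, where $\cN\subset\fg$ is a reduced closed $G$-stable cone containing all $\xi$ with $\xi^{[p]}=0$, and $\cU\subset G$ is a reduced closed $G$-stable subscheme containing all $u$ with $u^p=1$.

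A subgroup scheme $A\subset\Aut(E)$ is \emph{saturated} if there is an exponential $\epsilon$ such that, for every section $\xi$ of $E(\cN)$,
\[ \xi\in\Lie A\iff\epsilon(\xi)\in A(k). \]
A point $m\in\cM(k)$ is saturated if $\Aut(m)\subset\Aut(\varphi(m))$ is.
\end{defn}

\begin{prop}\label{prop: saturated}
Suppose that $p$ is not a torsion prime of $G$. Then $G$ has an exponential. For any $G$-bundle $E$ on $X$, the stabilizer in $\Aut(E)$ of any collection of data of the following kinds is saturated:
\begin{enumerate}[(a)]
\item an isomorphism $\psi\colon q_1^*E\to q_2^*E$, where $q_1,q_2\colon S\to X$ are $k$-morphisms;
\item a reduction of $E|_S$ to a parabolic subgroup, where $S\subset X$ is a closed subscheme.
\end{enumerate}
\end{prop}

A Higgs field in $H^0(E(\fg)\otimes\cL)$ is of kind (a), with $S=\Spec(\cO_X\oplus\cL)$ and $q_1=q_2$. So is a meromorphic connection, with $S$ the first order neighborhood of the diagonal away from the poles. Linear decorations are also saturated. If $G$ is a product of general linear groups and $A$ is the unit group of an algebra of endomorphisms, as for holomorphic chains and coherent systems, we take $\epsilon(\xi)=1+\xi$.

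The proof requires a separate look at $G_2$.

\begin{lemma}\label{lemma: G2}
Let $G=G_2$ and $p=3$, and let $W$ be the $7$-dimensional representation. Let $v_1,\dots,v_7$ be a weight basis in decreasing order, and let $Q$ be the parabolic subgroup preserving the flag $\langle v_1,v_2\rangle\subset\langle v_1,\dots,v_5\rangle$. Denote its unipotent radical by $U_Q$, and put $\fu_Q=\Lie U_Q$. Then
\[ \{\xi\in\fg:\xi^{[3]}=0\}=G\cdot\fu_Q,\qquad\{u\in G:u^3=1\}=G\cdot U_Q, \]
and $\exp(\xi)=1+\xi+\xi^2/2$ is an exponential for $G$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the short and long simple roots. The vectors $v_1,\dots,v_4$ have weights $2a+b$, $a+b$, $a$, $0$, and $U_Q$ involves all positive roots except $a$. Root strings in $W$ have at most three terms and form simple $\SL_2$-modules. Hence:
\begin{equation}\label{eq: strings}
\text{if $\omega$ and $\omega+\alpha$ are weights of $W$, then }\fg_\alpha W_\omega=W_{\omega+\alpha}.
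\end{equation}

Suppose that $\xi^{[3]}=0$. After conjugation, $\xi$ is a combination of positive root vectors, with coefficients $c_\alpha$. By \eqref{eq: strings}, $\xi^3v_4$ is a nonzero constant times $c_a^2c_bv_1$, so $c_ac_b=0$. If $c_a=0$, then $\xi\in\fu_Q$. If $c_b=0$, then $\xi$ lies in the nilradical of the other maximal parabolic. The Levi subgroup of that parabolic acts transitively on the lines in $\fg_a\oplus\fg_{a+b}$, so we may again arrange $c_a=0$. The same argument applied to $(u-1)^3v_4$ treats elements with $u^3=1$.

Let $J\subset\End(W)$ consist of the endomorphisms that strictly lower the flag. Then $J^3=0$ and $\fu_Q\subset J$, which gives the reverse inclusions. On $J$ we have $\exp(\xi)\exp(\eta)=\exp(\xi+\eta+\frac12[\xi,\eta])$. So $\exp(\fu_Q)$ is a closed connected subgroup of $\GL(W)$ of dimension $5$. It contains the root groups of $U_Q$, and therefore equals $U_Q$. Finally, $\exp$ is an isomorphism from $\{\xi^3=0\}\subset\End(W)$ to $\{u^3=1\}\subset\GL(W)$, and we have shown that it carries $G\cdot\fu_Q$ onto $G\cdot U_Q$.
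\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: saturated}]
Suppose first that $G$ is simple and simply connected. In good characteristic there is an equivariant isomorphism from the nilpotent variety to the unipotent variety \cite{Spr}, \cite[\S9.3]{BR}. It sends $0$ to $1$, as these are the only fixed points. For $\Sp_{2n}$ with $p=2$, let $*$ be the adjoint involution. If $\xi^2=0$, then $(1+\xi)^*(1+\xi)=1$ is equivalent to $\xi^*=\xi$, that is, to $\xi\in\fg$. So $\xi\mapsto1+\xi$ identifies $\{\xi^{[2]}=0\}$ with $\{u^2=1\}$. The remaining case is Lemma \ref{lemma: G2}.

In general, nilpotent and unipotent elements lie in $\Lie G_{\mathrm{der}}$ and $G_{\mathrm{der}}$. The simply connected cover is \'etale, so it identifies the Lie algebras. It also identifies the unipotent varieties, because the preimage of the one below is reduced and is the disjoint union of the central translates of the one above. The product of the exponentials of the simple factors is thus an exponential for $G$.

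Fix an exponential $\epsilon$. An automorphism, or an infinitesimal automorphism, preserves $\psi$ exactly when $\psi$ carries its pullback by $q_1$ to its pullback by $q_2$. Since $\epsilon$ is an equivariant isomorphism, this holds for $\xi$ if and only if it holds for $\epsilon(\xi)$.

For (b), let $P$ be the parabolic subgroup attached to a cocharacter $\lambda$. The schemes $\cN\cap\Lie P$ and $\cU\cap P$ are the attractors for the action of $\lambda$ on $\cN$ and $\cU$, so $\epsilon$ identifies them. Hence $\xi|_S$ is a section of $E_P(\Lie P)$ if and only if $\epsilon(\xi)|_S$ is a section of $E_P(P)$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{thm: main}
Let $X$ be a connected proper $k$-scheme and $G$ a smooth affine group. Let $\cM$ be a quasiseparated finite type algebraic stack with an adequate moduli space and a representable morphism $\varphi\colon\cM\to\Bun_G(X)$. Let $m\in\cM(k)$, $E=\varphi(m)$ and $x\in X(k)$.
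\begin{enumerate}[(1)]
\item The kernel $K_x$ of $\res_x\colon\Aut(m)\to\Aut(E|_x)$ is a finite unipotent group scheme.
\item If the moduli space is good, then $E$ is, \'etale locally on $X$, $\Aut(m)$-equivariantly isomorphic to $X\times E|_x$. In particular $\res_x$ is a closed immersion, and the homomorphisms $\res_y\colon\Aut(m)\to G$ for $y\in X(k)$ are all conjugate.
\item If $X$ is reduced, $G$ is connected reductive, $p>0$ is not a torsion prime of $G$, and $m$ is saturated, then $\res_x$ is a closed immersion.
\end{enumerate}
\end{thm}

The first two lemmas do not involve a moduli space.

\begin{lemma}\label{lemma: unipotent}
For any $G$-bundle $E$, the kernel of $\Aut(E)\to\Aut(E|_x)$ is a unipotent group scheme.
\end{lemma}
\begin{proof}
Choose a faithful representation $V$ of $G$. Put $\cV=E(V)$, and let $J$ be the kernel of $\End(\cV)\to\End(\cV|_x)$. For $f\in J$, the nonleading coefficients of the characteristic polynomial of $f$ are global functions vanishing at $x$. They are nilpotent, since $H^0(X,\cO_X)$ is a local Artin ring. By Cayley--Hamilton, $f$ is nilpotent. Thus $J$ is a nil ideal of a finite dimensional algebra, so it is nilpotent. Our kernel is a closed subgroup scheme of the unipotent group $1+J$.
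\end{proof}

\begin{lemma}\label{lemma: infinite}
Suppose that $X$ is reduced and that $A\subset\Aut(E)$ is saturated. If the kernel $K$ of $A\to\Aut(E|_x)$ is nontrivial, then $\Lie K$ contains some $\xi\neq0$ with $\xi^{[p]}=0$, and $K(k)$ is infinite.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma: unipotent}, $K$ is unipotent. If $\Lie K=0$, then $K$ is a nontrivial finite $p$-group and contains an element $u$ of order $p$. As $X$ is reduced, $u$ is a section of $E(\cU)$. Then $\epsilon^{-1}(u)$ is a nonzero element of $\Lie A$ vanishing at $x$, a contradiction.

So $\Lie K\neq0$. Its $p$-operation is nilpotent, so it contains $\xi\neq0$ with $\xi^{[p]}=0$. This is a section of $E(\cN)$, and the automorphisms $\epsilon(t\xi)$ for $t\in k$ are distinct elements of $K(k)$.
\end{proof}

The next lemma is a relative version, for $G$-bundles, of the remark in \cite[\S2]{AHR1} that vector bundles on such quotient stacks come from representations.

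\begin{lemma}\label{lemma: constant}
Let $B$ and $H$ be as in (B), with fixed point $z$. Let $\cE$ be an $H$-equivariant $G$-bundle on $\Spec(R\otimes B)$, where $R$ is a $k$-algebra with trivial action. Then $\cE$ is equivariantly isomorphic to the pullback $\cE_0$ of $\cE|_{\Spec R\times z}$.
\end{lemma}
\begin{proof}
Let $\fn$ be the ideal of $z$. Since $B^H=k$, every nonempty closed $H$-stable subscheme of $\Spec B$ contains $z$. The support of $\bigcap_i\fn^i$ misses $z$ by Krull's theorem, so $\bigcap_i\fn^i=0$. Each isotypic component of $B$ is finite over $B^H=k$. It therefore maps isomorphically to the corresponding component of $B/\fn^i$ for $i\gg0$.

The scheme $\Isom(\cE_0,\cE)=\Spec D$ is smooth over $R\otimes B$, and it has an equivariant section modulo $\fn$. The obstruction to lifting such a section from $\fn^i$ to $\fn^{i+1}$ lies in the first cohomology of an $H$-module, which vanishes. We obtain compatible equivariant algebra maps $D\to R\otimes B/\fn^i$. On each isotypic component they stabilize, so they come from an equivariant linear map $D\to R\otimes B$. This is a map of $R\otimes B$-algebras, because $\bigcap_iR\otimes\fn^i=0$.
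\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(1) Unipotence follows from Lemma \ref{lemma: unipotent}. For finiteness we argue as in \cite{FH}. The kernels $K_x$ form a group scheme of finite type over $\cM$, so the locus where they have positive dimension is closed. If it is nonempty, it contains a closed point $m'$. At $m'$, the group $(K_x)^0_{\mathrm{red}}$ is a nontrivial smooth connected unipotent normal subgroup of $\Aut(m')^0_{\mathrm{red}}$. This contradicts (A).

(2) By (B), $m$ is represented by a point $w\in\Spec B$, and $\Aut(m)$ is the stabilizer of $w$ in $H$. The morphism $\varphi$ gives an $H$-equivariant $G$-bundle $\cE$ on $X\times\Spec B$. Put $E_z=\cE|_{X\times z}$. By Lemma \ref{lemma: constant}, the bundles $E=\cE|_{X\times w}$ and $E_z$ are $\Aut(m)$-equivariantly isomorphic over every affine open subset of $X$. It is therefore enough to treat $E_z$ with its action of $H$.

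For $y\in X(k)$, the scheme $I_y=\Isom(X\times E_z|_y,E_z)^H$ is smooth over $X$ by (C), so its image is open. The $k$-points of the image are those at which the fiber of $E_z$ is $H$-equivariantly isomorphic to $E_z|_y$. Two such images are equal or disjoint, and they cover $X$. As $X$ is connected, $I_x\to X$ is smooth and surjective, and so it has sections \'etale locally. This proves the first assertion, and the conjugacy follows. It also follows that $K_x$ acts trivially on $E$. Since $\varphi$ is representable, $K_x=1$.

(3) By (1), $K_x(k)$ is finite. By Lemma \ref{lemma: infinite}, $K_x=1$.
\end{proof}

\section{Examples over a curve}

In this section and the next, $p>0$, $G$ is connected reductive, and $C$ is a smooth connected projective curve. We first check that part (1) of Theorem \ref{thm: main} cannot be improved.

\begin{example}\label{ex: all}
Let $N$ be a finite unipotent group scheme, embedded in the upper unitriangular matrices of $\GL_n$. Let $\sigma$ be the canonical section of $\cO_C(x)$. Then $N$ acts faithfully on $\bigoplus_{i=1}^n\cO_C(-ix)$ through $(u_{ij})\mapsto(u_{ij}\sigma^{j-i})$, and it acts trivially on the fiber at $x$. This gives a representable morphism $BN\to\Bun_{\GL_n}(C)$ with $K_x=N$. Since $N$ is finite, $\Spec k$ is an adequate moduli space for $BN$.
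\end{example}

Part (3) applies to the stacks of semistable $G$-bundles, parabolic $G$-bundles and holomorphic chains, whose moduli spaces are reviewed in \cite[\S4]{FH}. For Hitchin pairs and connections, the construction of moduli spaces in \cite{FHZ} assumes low height. We therefore give an argument that needs no moduli space.

Call a character of a parabolic subgroup $P$ \emph{dominant} if it is the character of a $P$-stable line in a representation of $G$. A $G$-bundle is \emph{semistable} if $\deg E_P(\chi)\leq0$ for all parabolic reductions $E_P$ and all dominant $\chi$ trivial on the center of $G$. It is \emph{stable} if the inequality is strict for $\chi\neq0$. In both cases it suffices to test the standard maximal parabolics, with one nonzero $\chi$ for each. For a Hitchin pair $(E,\theta)$, where $\theta\in H^0(E(\fg)\otimes\cL)$ for a line bundle $\cL$, or for a meromorphic connection, only the reductions compatible with the decoration are tested.

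\begin{prop}\label{prop: hitchin}
Suppose that $p$ is not a torsion prime of $G$. Then $\res_x$ is a closed immersion for every semistable Hitchin pair and every semistable meromorphic connection on $C$, and for every $x\in C(k)$.
\end{prop}

\begin{lemma}\label{lemma: polynomial}
Suppose that $p$ is not a torsion prime. Let $e\in\fg$ be nonzero with $e^{[p]}=0$, and let $Z$ be its centralizer. There exist a parabolic subgroup $P\supset Z$, a closed $P$-stable cone $\fv\subset\fg$ containing $e$, a dominant character $\chi$ of $P$ trivial on the center of $G$, and a regular function $F$ on $\fv$ such that
\[ F(g\cdot v)=\chi(g)F(v)\ \text{ for }g\in P,\qquad F(0)=0,\qquad F(e)\neq0. \]
\end{lemma}
\begin{proof}
The Lie algebra of $G_{\mathrm{der}}$ is the sum of those of the simple factors of its simply connected cover. We project to a factor in which $e$ is nonzero. Replacing $F$ by a power takes care of the center, so we may assume that $G$ is simple and simply connected.

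If $p$ is very good, then $Z$ is smooth \cite[\S2.9]{Jan}. It is therefore contained in Kempf's optimal parabolic $P$ for the unstable vector $e$ \cite{Kem}. Grade $\fg$ by an optimal cocharacter, let $e_j$ be the lowest component of $e$, and put $\fv=\fg_{\geq j}$. By \cite[Prop.~1.12]{RR}, there is a homogeneous polynomial $F$ of positive degree on $\fg_{\geq j}/\fg_{>j}$ that is nonzero at $e_j$ and transforms by a dominant character.

Otherwise $G$ is $\SL(W)$ or $\Sp(W)$, or we are in the situation of Lemma \ref{lemma: G2}. Let $j\geq 1$ be maximal with $e^j\neq0$ on $W$, and put $I=e^jW$ and $I'=\ker e^j$. The stabilizer $P$ of the flag $I\subset I'$ contains $Z$. We claim that $P$ is parabolic. This is clear for $\SL(W)$, and for $\Sp(W)$ it holds because $I'=I^\perp$.

For $G_2$ we also have $I'=I^\perp$, and $I$ is conjugate to $\langle v_1\rangle$ or $\langle v_1,v_2\rangle$. Indeed, if $j=2$ we may assume that $e\in\fu_Q$. Then $I\subset\langle v_1,v_2\rangle$, and $Q$ is transitive on the lines in this plane. If $j=1$, view $e$ as a derivation of the octonions. The identity $0=e^2(vw)=2e(v)e(w)$ shows that the product vanishes on $I$, and every nonzero subspace of $W$ with zero product is conjugate to one of the two above \cite{Asc}. By \eqref{eq: strings}, a root vector preserves one of these two subspaces only if its root group does. Hence $P$ and $P_{\mathrm{red}}$ have the same Lie algebra, which proves the claim.

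Now take $\fv=\{\eta\in\fg:\eta^jW\subset I,\ \eta^jI'=0\}$ and $F(\eta)=\det(\eta^j\colon W/I'\to I)$. The character is $\chi=\det I\otimes\det I'$, which is dominant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: hitchin}]
Suppose that $K_x\neq1$. By Proposition \ref{prop: saturated} and Lemma \ref{lemma: infinite}, there is a nonzero $\xi\in H^0(E(\fg))$ that preserves the decoration, vanishes at $x$, and satisfies $\xi^{[p]}=0$. There are finitely many nilpotent orbits \cite[\S2.8]{Jan}. So, over a dense open subset $C^\circ$, $\xi$ is a section of $E(G\cdot e)=E(G/Z)$ for some $e\neq0$.

Apply Lemma \ref{lemma: polynomial} to $e$. The map $G/Z\to G/P$ turns $\xi$ into a reduction $E_P$ over $C^\circ$, which extends to $C$. View the decoration as an isomorphism $\psi$ as in Proposition \ref{prop: saturated}(a). It carries $q_1^*\xi$ to $q_2^*\xi$, hence $q_1^*E_P$ to $q_2^*E_P$ over $C^\circ$. Thus $E_P$ is compatible with the decoration over $C^\circ$, and so over $C$.

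The section $\xi$ lies in $E_P(\fv)$, since it does so over $C^\circ$. Then $F(\xi)$ is a nonzero section of $E_P(\chi)$ vanishing at $x$. Hence $\deg E_P(\chi)>0$, contrary to semistability.
\end{proof}

\section{Counterexamples at torsion primes}

\begin{thm}\label{thm: sharp}
Let $G$ be connected reductive and $p>0$. If $p$ is not a torsion prime of $G$, then $\res_x$ is a closed immersion for every semistable $G$-bundle or Hitchin pair on every curve $C$, and every $x\in C(k)$. If $p$ is a torsion prime, then for each $n\geq1$:
\begin{enumerate}[(a)]
\item there is a semistable $G$-bundle on some curve $C$ with $\dim\Lie K_x\geq n$ for all $x\in C(k)$;
\item there is a semistable $G$-bundle on some curve $C$ with an automorphism of order $p$ that is the identity on the divisor $nx$, for some $x\in C(k)$.
\end{enumerate}
\end{thm}

The counterexamples are also semistable Hitchin pairs, with zero Higgs field. Semistable bundles of a fixed topological type have an adequate moduli space (see \cite[Ex.~4.2]{FH}), so Theorem \ref{thm: main}(3) has no analogue at any torsion prime.

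The construction has three steps. We find a finite commutative group scheme $\Gamma$ with a unipotent factor $N$, mapping into no proper parabolic subgroup of a semisimple subgroup $G'\subset G$. We then find $\Gamma$-torsors whose induced bundles are stable by a wide margin. A Hecke modification spends this margin to make $N$ act trivially along a divisor.

We will use the following observation twice. Let $\mu\subset G$ be a diagonalizable subgroup scheme, and let $H$ be its connected centralizer. Then
\begin{equation}\label{eq: fixed}
\text{every connected component of $(G/P)^\mu$ is $H/P_H$ for a parabolic $P_H\subset H$.}
\end{equation}
Indeed, $(G/P)^\mu$ is smooth by (C), and $\Lie H=\fg^\mu$ surjects onto each of its tangent spaces. So the orbit maps of $H$ are smooth, and the orbits are open, hence closed.

\begin{lemma}\label{lemma: Gamma}
Let $p$ be a torsion prime of $G$. Let $N$ be $\alpha_p$ or $\ZZ/p$, with Cartier dual $N^D$. There exist a Levi subgroup of $G$ with derived group $G'$, a finite diagonalizable group scheme $\mu$, and a homomorphism
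\[ \Gamma=\mu\times N^D\times N\longrightarrow G' \]
that is a closed immersion on $N$ and factors through no proper parabolic subgroup of $G'$.
\end{lemma}
\begin{proof}
By definition there are a subsystem $\Psi=\Phi\cap\ZZ\Psi$, with simple roots $\alpha_i$, and an element $\nu=\sum b_i\alpha_i^\vee\in pX_*$ whose coefficients are not all divisible by $p$. Discarding the $\alpha_i$ with $p\mid b_i$, we may assume that no $b_i$ is divisible by $p$. We have $\langle\alpha_i,\nu\rangle\equiv0\pmod p$ for all $i$.

We claim that each component of $\Psi$ has type $A_{p-1}$. For $p=2$, every connected Dynkin diagram of rank at least $2$ has an end node $i$, with neighbor $j$, such that $\langle\alpha_i,\alpha_j^\vee\rangle$ is odd. This would force $b_j$ to be even. For odd $p$, the Cartan matrix of the component is singular modulo $p$. So the type is $A_l$ with $p\mid l+1$, or $E_6$ with $p=3$. Starting from an end node, the coefficients are congruent to $b,2b,3b,\dots$ up to the first branch node. This excludes $E_6$, and $A_l$ for $l\geq p$, proving the claim. Say there are $r$ components, and that the coefficients on the $j$th one are congruent to $a_j,2a_j,\dots,(p-1)a_j$.

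Let $G'$ be the derived group of the Levi subgroup with roots $\Phi\cap\mathbb{Q}\Psi$. Let $\mu$ be the intersection of the kernels of the roots of $\Psi$ in the maximal torus of $G'$. It is finite, and its connected centralizer $H\subset G'$ is semisimple with root system $\Psi$ and center $\mu$. Since $\nu\in pX_*$ is trivial on $\mu_p$, the cover $\SL_p^r\to H$ kills the central subgroup $\{(z^{a_1},\dots,z^{a_r}):z\in\mu_p\}$.

Let $\mathcal H=\mu_p\times N^D\times N$ be the Heisenberg group. It acts on the $p$-dimensional space $k[N]$ by
\[ ((z,\chi,h)f)(y)=z\chi(y)f(y+h). \]
This representation is irreducible: a subspace stable under $N^D$ is an ideal, and $k[N]$ has no nonzero proper translation invariant ideal. Let $\rho_j$ be its twist by the automorphism $(z,\chi,h)\mapsto(z^{a_j},\chi^{a_j},h)$ of $\mathcal H$.

If $p$ is odd, then $\det\rho_j=1$. Indeed, $\det\rho_j$ is trivial on the center and on unipotent subgroups, and on $N^D=\mu_p$ it is a power of $\chi\mapsto\chi^{p(p-1)/2}$. So $(\rho_1,\dots,\rho_r)$ maps $\mathcal H$ to $\SL_p^r$ and descends to $N^D\times N\to H$. If $p=2$, all $a_j$ are odd, so the diagonal $\SL_2\to\SL_2^r$ descends to $\PGL_2\to H$. We compose this with the projective representation $N^D\times N\to\PGL_2$. In both cases each projection $N^D\times N\to H\to\PGL_p$ is irreducible, and is a closed immersion on $N$. As $\mu$ is central in $H$, we obtain $\Gamma\to H$.

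Suppose that $\Gamma$ maps into a parabolic $P\subset G'$. Then $H\cap P$ is parabolic in $H$ by \eqref{eq: fixed}. By irreducibility it equals $H$. Thus $P$ contains the maximal torus, and is defined by a cocharacter that is nonnegative on $\Psi=-\Psi$. Since $\Psi$ has full rank in $G'$, this cocharacter is zero and $P=G'$.
\end{proof}

We now construct the torsors. The groups $\mu_i$ and $\ZZ/p$ embed in an ordinary elliptic curve, and $\alpha_p$ embeds in a supersingular one. So $\Gamma$ embeds in an abelian variety $A$ of dimension at least $2$. Let $C_0\subset A/\Gamma$ be a smooth curve that is a complete intersection of very ample divisors, and let $T_0\subset A$ be its preimage. This is a $\Gamma$-torsor over $C_0$ and a complete intersection of ample divisors in $A$. For ample $L$ we have $H^i(A,L^{-1})=0$ when $i<\dim A$ \cite[\S16]{Mum}. The Koszul complex then gives $H^0(T_0,\cO)=k$.

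Fix a finite morphism $t\colon C_0\to\PP^1$, of degree $d$, that is \'etale over $0$ and $\infty$. For $\ell$ prime to $p$, let $T\to C$ be the base change of $T_0\to C_0$ along the map $\PP^1\to\PP^1$ given by $t=s^\ell$. The curve $C$ is smooth, because it is locally \'etale over $C_0$ or over $\PP^1$. The divisor $D=s^{-1}(0)\subset C$ consists of $d$ reduced points.

\begin{lemma}\label{lemma: margin}
The curve $C$ is connected. Let $V$ be a representation of $\Gamma$, and let $\cL\subset T(V)$ be a line subbundle with $\deg\cL>-\ell$. Then $\cL\subset T(V_\chi)$, where $V_\chi\subset V$ is the eigenspace of some character $\chi$ of $\Gamma$.
\end{lemma}
\begin{proof}
For $0\leq i<\ell$, the pushforward of $\cO(i)$ under $s\mapsto s^\ell$ is $\cO^{\oplus(i+1)}\oplus\cO(-1)^{\oplus(\ell-i-1)}$. Since $H^0(T_0,\cO)=k$, we have $H^0(T_0,t^*\cO(-1))=0$. Therefore
\begin{equation}\label{eq: sections}
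H^0(T,s^*\cO(i))=H^0(\PP^1,\cO(i))\qquad\text{for }0\leq i<\ell.
\end{equation}
In particular $\Gamma$ acts trivially on this space. The case $i=0$ shows that $C$ is connected.

As $\Gamma$ is finite and commutative, $T(V)$ is an iterated extension of the line bundles $T(\chi)$, which have degree $0$. So $\cL$ maps nontrivially to some $T(\chi)$, and $\cL\cong T(\chi)(-B)$ for an effective divisor $B$ of degree $i<\ell$. Since $B\leq s^*s_*B$, there is an injection $T(\chi)\otimes s^*\cO(-i)\to\cL$. On the other hand, \eqref{eq: sections} gives
\begin{align*}
\Hom\bigl(T(\chi)\otimes s^*\cO(-i),T(V)\bigr)&=\bigl(H^0(T,s^*\cO(i))\otimes V\otimes\chi^{-1}\bigr)^\Gamma\\
&=H^0(\PP^1,\cO(i))\otimes V_\chi.
\end{align*}
Every such homomorphism lands in the subbundle $T(V_\chi)$, and hence so does $\cL$.
\end{proof}

\begin{prop}\label{prop: hecke}
Let $G'$ and $N$ be as in Lemma \ref{lemma: Gamma}, and let $n\geq1$. For $\ell\gg0$ there is a stable $G'$-bundle $E'$ on $C$ with a faithful action of $N$ that is trivial over $nD$.
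\end{prop}
\begin{proof}
A unipotent element of $G'$ lies in the unipotent radical of a Borel subgroup, and a nilpotent element lies in the Lie algebra of such a radical. After conjugation we may thus assume that the embedding $\iota\colon N\to G'$ lands in the standard maximal unipotent subgroup. Choose a cocharacter $\lambda$ with $\langle\alpha,\lambda\rangle\geq n$ for all positive roots $\alpha$. Choose a faithful representation $W$ of $G'$. For each standard maximal parabolic $P$, choose an equivariant closed embedding $G'/P\subset\PP(V_P)$ into the space of lines in a representation $V_P$. Let $c$ bound the absolute values of the weights of $\lambda$ on $W$ and on all $V_P$. Take $\ell>\max(cd,\,2c+n)$.

\emph{The modification.} Since $\Gamma$ is commutative, $N$ acts faithfully on the $G'$-bundle $E_0$ induced from $T_0$. Over each point of $t^{-1}(0)$, a $k$-point of $T_0$ trivializes the fiber of $E_0$, and $N$ acts on that fiber through $\iota$. Extend these trivializations to the formal discs $\Spec k[[t]]$, and pull them back to $E_1=E_0\times_{C_0}C$. Put $R=k[N]$. On the formal disc around a point of $D$, the action of $N$ on $E_1$ is given by an element $a\in G'(R[[s]])$ with $a\equiv\iota\pmod{s^\ell}$.

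Let $\gamma=\lambda(s)$. Computing in $\End(W)$, we have
\[ \gamma\iota\gamma^{-1}\equiv1\pmod{s^n},\qquad\gamma(a-\iota)\gamma^{-1}\equiv0\pmod{s^{\ell-2c}}. \]
So $\gamma a\gamma^{-1}$ lies in $G'(R[[s]])$ and is congruent to $1$ modulo $s^n$. Let $E'$ be obtained by gluing $E_1|_{C\setminus D}$ to the trivial bundles on these discs by means of $\gamma$. The action of $N$ extends to $E'$, and it is given on the discs by $\gamma a\gamma^{-1}$. It is faithful, and trivial over $nD$.

\emph{Stability.} If $E'$ is not stable, then for some $P$ there is a section of $E'(G'/P)$ whose line subbundle $\cL\subset E'(V_P)$ has degree at least $0$. We have $E'(V_P)(-cD)\subset E_1(V_P)=T(V_P)$. The saturation of $\cL(-cD)$ in $T(V_P)$ has degree at least $-cd>-\ell$. By Lemma \ref{lemma: margin} it lies in some $T((V_P)_\chi)$. At a point outside $D$, this gives a $k$-point of $G'/P\cap\PP((V_P)_\chi)$. Such a point is fixed by $\Gamma$, contradicting Lemma \ref{lemma: Gamma}.
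\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
The first assertion is Proposition \ref{prop: hitchin}. Suppose that $p$ is a torsion prime, and let $E$ be the $G$-bundle induced from the bundle $E'$ of Proposition \ref{prop: hecke}.

We check that $E$ is semistable. Let $P\subset G$ be a maximal parabolic, and embed $G/P$ in $\PP(V)$ for a representation $V$ of the adjoint group. Let $\cL\subset E(V)$ be the line subbundle given by a reduction to $P$. Choose a cocharacter $\tau$ whose centralizer is the Levi subgroup of Lemma \ref{lemma: Gamma}. Its weight spaces give a decomposition $E(V)=\bigoplus_iE'(V_i)$. Take the least $i$ such that $\cL\to E'(V_i)$ is nonzero, and let $\cL'$ be the saturation of the image. Then $\deg\cL\leq\deg\cL'$. At a general point, $\cL'$ is the limit of $\tau(z)\cL$ as $z\to0$. So $\cL'$ is a section of $E'(Y)$ for a component $Y$ of $(G/P)^\tau$. By \eqref{eq: fixed}, $Y$ is a flag variety of $G'$. Thus $\cL'$ is associated with a parabolic reduction of $E'$ and a dominant character, and $\deg\cL'\leq0$.

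The group $N$ acts faithfully on $E$ and trivially over $nD$. Taking $N=\ZZ/p$ proves (b). Taking $N=\alpha_p$ gives a nonzero $\xi\in H^0(C,E(\fg)(-nD))$. Since $\cO(nD)=s^*\cO(n)$, multiplication by $\xi$ embeds $H^0(\PP^1,\cO(n))$ in $H^0(C,E(\fg))$. For any $x\in C(k)$, the sections of $\cO(n)$ vanishing at $s(x)$ give an $n$-dimensional subspace of $\Lie K_x$. This proves (a).
\end{proof}

The construction also shows that the conjugacy in Theorem \ref{thm: main}(2) can fail under the hypotheses of Theorem \ref{thm: main}(3).

\begin{example}
Let $p=2$. Proposition \ref{prop: hecke} for $\PGL_2$ gives a stable rank $2$ bundle $\cW$ and an involution $g\neq1$ of $\PP(\cW)$ with $g(x)=1$. Lift $g$ to an isomorphism $\tilde g\colon\cW\to\cW\otimes\cL$. By Cayley--Hamilton, $\tilde g$ has trace zero. So $\beta(v,w)=v\wedge\tilde gw$ is a nondegenerate symmetric form with values in $\mathcal A=\det\cW\otimes\cL$. It is alternating exactly at the points $y$ where $g(y)=1$.

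The bundle $\cW\oplus(\cW^\vee\otimes\mathcal A)\cong\cW^{\oplus2}$, with its hyperbolic form, is a semistable $\mathrm{GSp}_4$-bundle. It has the automorphism $u(v,f)=(v,f+\beta(v,\cdot))$. The quadratic form $w\mapsto\langle w,uw\rangle$ vanishes on the fiber at $x$, but not on a general fiber. Hence $u(x)$ is not conjugate to $u(y)$ for general $y$, although $\mathrm{GSp}_4$ has no torsion primes. We do not know whether this can happen at a good prime that is not a torsion prime.
\end{example}

\section{Applications}

The following statements extend \cite[Props.~5.4(1) and 5.5]{FH}, which assume characteristic $0$. The deductions are the ones given there.

\begin{prop}
Let $\cM\to M$ be as in Theorem \ref{thm: main}. Suppose that $M$ is a good moduli space, or that the hypotheses of part (3) hold at every $k$-point of $\cM$. Then $\cM\cong[Y/G]$, where $Y$ is an algebraic space affine over $M$ that parametrizes objects of $\cM$ with a framing at $x$.
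\end{prop}
\begin{proof}
The stack $Y$ of framed objects is a $G$-bundle over $\cM$. The stabilizers of its $k$-points are the groups $K_x$, which are trivial. So $Y$ is an algebraic space. The morphism $Y\to M$ is adequately affine, hence affine \cite[Thm.~4.3.1]{Alp}.
\end{proof}

At a torsion prime, Theorem \ref{thm: sharp}(a) gives curves on which the stack of framed semistable $G$-bundles is not even Deligne--Mumford, for any choice of $x$.

\begin{prop}
Let $G$ be connected reductive, and let $p$ be very good for $G$. Let $C\to S$ be a smooth projective family of connected curves over a $k$-scheme of finite type, and let $D$ be a relative effective Cartier divisor with nonempty fibers. Then the stack of $\Omega^1_{C/S}(D)$-twisted $G$-Higgs bundles is smooth over $S$ at every semistable point.
\end{prop}
\begin{proof}
In very good characteristic $\fg\cong\fg^\vee$ as representations of $G$. As in \cite[Prop.~5.5]{FH}, Serre duality then identifies the dual of the obstruction space at a geometric point $(E,\theta)$ with
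\[ \{\xi\in H^0(E(\fg)(-D)):[\theta,\xi]=0\}. \]
This is contained in $\Lie K_x$ for any $x\in D$. A very good prime is not a torsion prime, so it vanishes by Proposition \ref{prop: hitchin}.
\end{proof}

{\footnotesize
\begin{thebibliography}{AHR20}
\bibitem[Alp14]{Alp} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).
\bibitem[AHR20]{AHR1} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).
\bibitem[AHR25]{AHR2} J. Alper, J. Hall, D. Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162, version of March 2025. (Theorem 6.1 is Theorem 13.1 in earlier versions.)
\bibitem[Asc87]{Asc} M. Aschbacher, \emph{Chevalley groups of type $G_2$ as the group of a trilinear form}, J. Algebra 109 (1987).
\bibitem[BDP17]{BDP} V. Balaji, P. Deligne, A. J. Parameswaran, \emph{On complete reducibility in characteristic $p$}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017).
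\bibitem[BR85]{BR} P. Bardsley, R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985).
\bibitem[BFM02]{BFM} A. Borel, R. Friedman, J. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002).
\bibitem[CGP15]{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[FH22]{FH} A. Fernandez Herrero, \emph{On automorphisms of semistable $G$-bundles with decorations}, arXiv:2202.13360.
\bibitem[FHZ23]{FHZ} A. Fernandez Herrero, S. Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.
\bibitem[Hei08]{Hei} J. Heinloth, \emph{Bounds for Behrend's conjecture on the canonical reduction}, Int. Math. Res. Not. (2008), arXiv:0712.0692.
\bibitem[Jan04]{Jan} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie Theory, Progr. Math. 228, 2004.
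\bibitem[Kem78]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[Mum70]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.
\bibitem[RR84]{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).
\bibitem[Spr69]{Spr} T. A. Springer, \emph{The unipotent variety of a semi-simple group}, in Algebraic Geometry (Bombay, 1968), 1969.
\bibitem[Ste75]{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).
\end{thebibliography}}
\end{document}
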